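\documentclass[aps,prl,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact double-exchange ferromagnetism in the $p$-orbital hexagonal lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mean-field theory predicts that repulsive fermions in the $p$ bands of a hexagonal lattice become ferromagnetic by double exchange when the half-filled Mott insulator is doped. Here we establish this mechanism in the full quantum model. We prove that for $3N_s/2-1$ atoms on $N_s$ sites, which amounts to half a hole per site, the ground state is a unique saturated ferromagnet at infinite repulsion and whenever $U/t$ exceeds a constant times $N_s^2$. In the thermodynamic limit at filling $n=3/2$, ground-state spins stay parallel over a distance that grows at least as $(U/t)^{1/6}$, and long ferromagnetic correlations survive at temperatures far above the superexchange scale. For $3/2<n\le2$, saturation is impossible at any finite $U$. As $U\to\infty$, the exchange energy and the number of misaligned bonds in this interval obey the lever rule up to constant factors, and the density jumps from $3/2$ to $2$. The proofs rest on one counting inequality, which expresses that holes move on closed loops and that every singlet blocks a bond.
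\end{abstract}

\maketitle

Double exchange is the standard explanation of ferromagnetism in doped oxides with strong Hund's coupling. A carrier hops most easily between parallel spins, and so it aligns them~\cite{Zener,AH}. The argument is transparent for one carrier or for classical spins. It is much harder to control when the spins are small and the carriers are dense, because quantum fluctuations and fermionic signs then enter at leading order. Atoms in the $p$ bands of an optical lattice~\cite{Hachmann,Kiefer} pose this problem cleanly, with Hund's rule built into the contact interaction.

Rigorous examples of itinerant ferromagnetism fall into a few families. Nagaoka's theorem~\cite{Nagaoka} and its extensions~\cite{Bobrow18,Katsura} treat a single hole. Flat-band ferromagnetism~\cite{Mielke,Tasaki} and its multi-orbital~\cite{Bobrow21} and nearly flat~\cite{Kitamura} versions place the carriers in a band where polarization costs little or no kinetic energy. Tanaka and Tasaki obtained a ferromagnetic metal in a limit of infinite repulsion and infinite band gap~\cite{TT}. Closest to the present setting is the theorem of Li, Lieb, and Wu for $p$ orbitals on square and cubic lattices~\cite{LLW}. It covers a wide range of fillings at infinite intra-orbital repulsion, but it uses the fact that each orbital hops along one line. On the hexagonal lattice the motion is two-dimensional and that sign structure is lost. To our knowledge, exact polarized ground states were known there only for $n\le1/2$, where all atoms fit into the lower flat band~\cite{Wu07,Zhang}.

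Sun, Zhao, Deng, and Liu recently studied higher fillings in mean-field theory~\cite{Sun}. They found a ferromagnetic (FM) metal that meets the spin-1 antiferromagnetic (AFM) insulator at a first-order boundary, and they attributed it to double exchange. Does this ferromagnetism survive quantum fluctuations? If so, how close to half filling can it come?

We address both questions at strong coupling, with no approximation to the model. First, double exchange selects a unique saturated ground state at $n=3/2$. Second, in the thermodynamic limit the FM correlation length diverges as that filling is approached at large $U$ and low temperature. Third, saturation is impossible above $n=3/2$, and the exchange energy that destroys it is of order $t^2/U$. The last result corrects the strong-coupling scaling proposed in Ref.~\cite{Sun}.

\textit{Model Hamiltonian}. We use the model of Refs.~\cite{Zhang,Sun}, $H=H_t+\sum_rV_r$, on a periodic lattice of $L\times L$ cells with $L\ge3$. There are $N_s=2L^2$ sites and $3N_s/2$ bonds. The hopping term is
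\begin{equation}
H_t=t\sum_{b=(r,r')}\sum_\sigma c^\dagger_{br\sigma}c_{br'\sigma}+\text{H.c.},\qquad t>0 .
\end{equation}
Here $c_{br\sigma}=\hat e_b\cdot(c_{x\sigma}(r),c_{y\sigma}(r))$ acts on the orbital directed along the bond $b$, and the unit vector $\hat e_b$ points from sublattice $A$ to $B$. The interaction on each site is
\begin{align}
V={}&\tfrac{3U}{4}(n_{x\uparrow}n_{x\downarrow}+n_{y\uparrow}n_{y\downarrow})
+\tfrac U4(n_{x\uparrow}n_{y\downarrow}+n_{y\uparrow}n_{x\downarrow})\nonumber\\
&+\tfrac U4(\Delta_x^\dagger\Delta_y-S_x^+S_y^-+\text{H.c.}),
\end{align}
with $\Delta_\mu=c_{\mu\downarrow}c_{\mu\uparrow}$ and $S^+_\mu=c^\dagger_{\mu\uparrow}c_{\mu\downarrow}$.

The operator $V$ vanishes on the empty site, on one atom, and on the two-atom triplet. Let $P_r$ project onto these states. The two-atom singlets cost $U/2$ or $U$, three atoms cost $U$, and four cost $2U$. Hence, for either spin $\sigma$,
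\begin{equation}
\tfrac U2(1-P_r)\le V_r\le Un_{r\sigma}.\label{eq:V}
\end{equation}
By $U=\infty$ we mean $H_t$ projected onto the states with all $P_r=1$.

For $N\le2N_s$ atoms, the filling is $n=N/N_s$ and the number of holes is $N_h=2N_s-N$. To measure spin alignment, let $D_{rr'}$ project onto the states in which the total spin of the atoms on $r$ and $r'$ is below its maximum $(n_r+n_{r'})/2$. The sum over bonds $D=\sum_bD_b$ counts misaligned bonds. The letters $C$ and $c$ denote positive constants that may change from line to line and do not depend on $L$, $N$, $U$, $t$, or temperature.

\textit{Holes in the upper flat band}. A fully polarized gas does not interact. Its bands are $\pm3t/2$ and $\pm(t/2)|\sum_ie^{i\vec k\cdot\hat e_i}|$, where $\hat e_1,\hat e_2,\hat e_3$ are the three bond vectors~\cite{Wu07}. All four bands are full at $n=2$, so the first holes enter the upper flat band. Including the state where a dispersive band touches it, this level holds
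\begin{equation}
N_*=N_s/2+1
\end{equation}
holes. This is the number of independent loops of the lattice~\cite{Mielke,Bergman}. The polarized energy per site is therefore exactly linear for $3/2\le n\le2$:
\begin{equation}
e_{\rm FM}(n)=-\tfrac{3t}{2}(2-n).
\end{equation}
The flat-band theorems do not apply to this state, because it is far from minimizing $H_t$. At $n=3/2$ its kinetic energy per site is $-3t/4$, while that of the free unpolarized gas lies below $-3t/2$.

We subtract the linear term by setting $\tilde H=H+\frac{3t}{2}N_h$, and we bound $\tilde H$ bond by bond, in the manner of Refs.~\cite{Nagaoka,Strack}. At $U=\infty$ each bond term is nonnegative. It vanishes if both bond orbitals are occupied. It also vanishes if they share one hole in the lower-energy combination and all spins on the two sites are parallel. Let $q_b$ project onto the orthogonal complement of these two kinds of states, and let $Q=\sum_bq_b$. Appendix~\ref{app:bond} shows that for $U\ge30t$, including $U=\infty$,
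\begin{equation}
\tilde H\ge\frac t2\,Q-\frac{48t^2}{U}\,D .\label{eq:bond}
\end{equation}
The first term is the kinetic cost of obstructing the holes. The second bounds the superexchange gained on misaligned bonds.

\textit{Singlets as blocked bonds}. Equation~(\ref{eq:bond}) alone does not imply ferromagnetism, since a bond without a hole costs nothing whatever its spins do. The central step is that a dense gas of holes leaves no room for misaligned bonds. For every integer $\ell\ge1$ we prove the operator inequalities
\begin{align}
cD+N_h-N_*&\le N_s/\ell+C\ell^3Q,\label{eq:count}\\
cD+N_h-N_*&\le CN_s^2\,Q .\label{eq:countL}
\end{align}
They do not involve $U$ and hold in every state.

The idea is simplest when $Q=0$. The amplitude of one hole, with the others held fixed, then behaves as a conserved flow along the bonds. This flow cannot enter a bond that carries another hole, or a bond whose spins are found in a singlet. Erase all bonds that carry holes or singlets. If a tree-shaped island were cut off, a hole on its border would flow into it and find no exit, so the configuration has zero amplitude. Euler's formula then shows that holes and singlets together cannot outnumber the $N_*$ loops. Appendix~\ref{app:count} gives the proof, including the error terms for $Q\ne0$. It compares only norms of amplitudes, so fermionic signs cause no difficulty.

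\textit{Saturated ground state}. When the holes use up all the loops, no singlet is left.

\textbf{Theorem 1.} \textit{Let $N=3N_s/2-1$. If $U=\infty$ or $U\ge CN_s^2t$, the ground state has total spin $N/2$ and energy $-3tN_*/2$. It is unique apart from its $(N+1)$-fold spin degeneracy.}

Indeed, here $N_h=N_*$, and Eq.~(\ref{eq:countL}) gives $D\le CN_s^2Q$. Equation~(\ref{eq:bond}) then gives $\tilde H\ge tQ/4$ in the stated range of $U$. The polarized state has $\tilde H=0$, so every ground state has $Q=0$ and hence $D=0$. By Appendix~\ref{app:dist}, these two conditions force maximal total spin. In that sector the atoms are free, and there is only one way to put $N_*$ holes into $N_*$ orbitals.

This is a Nagaoka-type theorem at a finite density of holes. Its two restrictions are needed (Appendix~\ref{app:trial}). On large lattices the saturated state is not a ground state for $U\le cN_st$, so the threshold in $U/t$ lies between the orders $N_s$ and $N_s^2$. For $3N_s/2+1\le N\le2N_s$, unsaturated ground states exist at $U=\infty$, and no ground state is saturated at finite $U$.

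\textit{Ferromagnetic correlations at finite $U$}. The local inequality~(\ref{eq:count}) gives bounds that are uniform in the system size. For a temperature $T\ge0$, define
\begin{equation}
\eta=\Big(\frac{|N_h-N_*|}{N_s}\Big)^{1/2}+\Big(\frac tU\Big)^{1/3}+\Big(\frac Tt\Big)^{1/4}.
\end{equation}
In the thermodynamic limit the first term is $|n-3/2|^{1/2}$.

\textbf{Theorem 2.} \textit{Let $30t\le U<\infty$. Take any ground state if $T=0$, and the canonical Gibbs state if $T>0$. For sites $r,r'$ that are $R$ bonds apart, the average over lattice translations satisfies}
\begin{equation}
\overline{\av{D_{rr'}}}\le CR^2\eta .\label{eq:corr}
\end{equation}

Spins are thus parallel with high probability out to distances of order $\eta^{-1/2}$. For the ground state at $n=3/2$ this length is of order $(U/t)^{1/6}$. The bound also holds on the metallic side $n<3/2$, where the polarized gas has a Fermi surface. Temperature enters only through $T/t$, so the alignment persists for $t^2/U\ll T\ll t$. This identifies its origin as kinetic. The proof is in Appendix~\ref{app:limit}.

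\textit{Between the ferromagnet and the Mott insulator}. Above $n=3/2$ some loops are unused, and superexchange can take advantage of them. Let $e(n)$ be the ground-state energy per site in the thermodynamic limit, and put $m=n-3/2$.

\textbf{Theorem 3.} \textit{For sufficiently large finite $U/t$ and all $0\le m\le1/2$,}
\begin{equation}
5m\,\frac{t^2}{U}\le e_{\rm FM}(n)-e(n)\le C\Big[m+\Big(\frac tU\Big)^{1/3}\Big]\frac{t^2}{U}.\label{eq:energy}
\end{equation}
\textit{Along any sequence of ground states with filling tending to $n$, every limit point $d$ of $\av D/N_s$ satisfies}
\begin{equation}
m/10\le d\le C\big[m+(t/U)^{1/3}\big].\label{eq:lever}
\end{equation}

A mixture of the $n=3/2$ ferromagnet with a fraction $2m$ of the AFM insulator would make both quantities proportional to $m$. The true ground state obeys this lever rule up to constant factors and an error that vanishes as $U\to\infty$. At $n=3/2$ the polarized energy is exact through order $t^2/U$. Moreover, for $3/2<n<2$ the chemical potential satisfies
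\begin{equation}
\Big|\mu-\frac{3t}{2}\Big|\le\frac{72\,t^2}{U\min(m,\frac12-m)}.\label{eq:mu}
\end{equation}
As $U\to\infty$, the density therefore jumps from $3/2$ to $2$ at $\mu=3t/2$.

These statements agree with the density discontinuity found in Ref.~\cite{Sun}, but they change its strong-coupling scaling. That work estimated a boundary at $2-n\propto(t/U)^2$ by balancing a Dirac-cone kinetic energy against an exchange of order $t^4/U^3$. The Dirac point of the polarized gas lies at $n=1$, however, and Eq.~(\ref{eq:energy}) at $n=2$ shows that the exchange is of order $t^2/U$. The saturated state cannot approach half filling. The usual phase-separation argument~\cite{EKL,Yunoki}, carried out in Appendix~\ref{app:trial}, excludes it in the thermodynamic limit for
\begin{equation}
\frac32-\frac{3\sqrt3}{\pi}\frac tU\big[1+O(t/U)\big]<n\le2 .\label{eq:end}
\end{equation}

In summary, double exchange in the $p$-orbital hexagonal lattice withstands quantum fluctuations, and the filling $n=3/2$ marks both an exact ferromagnet and the upper limit of saturation. The results suggest looking for FM spin correlations near this filling, where they do not require cooling below $t^2/U$.

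Several questions remain open. We have not proved exact saturation, or a strictly first-order transition, in the thermodynamic limit at fixed finite $U$. Theorem~2 says nothing about fillings far below $3/2$. The proofs assume zero transverse hopping, and we have not evaluated the constants, so the bounds are not quantitative predictions at moderate $U/t$.

\appendix

\section{Bond Decomposition of the Hamiltonian}\label{app:bond}

Since $\sum_i\hat e_i\hat e_i^T$ is $3/2$ times the identity, the three bond-orbital occupations $n_{br}$ at a site add up to $3n_r/2$. Therefore $\tilde H=\sum_b\tilde H_b$, where
\begin{align}
\tilde H_b&=k_b+(V_r+V_{r'})/3,\\
k_b&=t\sum_\sigma(c^\dagger_{br\sigma}c_{br'\sigma}+\text{H.c.})+t(2-n_{br}-n_{br'}).\nonumber
\end{align}
Equivalently $k_b=2t(1-\nu_b)$, where $\nu_b$ counts the atoms in the orbital $(c_{br}-c_{br'})/\sqrt2$. Thus $\|k_b\|=2t$.

When $P_r=1$, the atoms on $r$ are antisymmetric in orbital and symmetric in spin. As usual in quantum double exchange~\cite{AH,Kubo}, we separate the two factors. A site with $j=0,1,2$ holes carries a state of $j$ spinless fermionic holes, with annihilation operators $d_x(r),d_y(r)$, and a symmetric tensor with $2-j$ spin indices. The operator $P_rc^\dagger_{\mu\sigma}P_r$ applies $d_\mu$, appends the index $\sigma$, and symmetrizes. A projected hop therefore moves a hole across the bond, reassigns one spin index to the other site, and symmetrizes there. Reordering the two hole operators gives a minus sign.

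Put $P=P_rP_{r'}$. The operator $Pk_bP$ conserves the number of holes in the two bond orbitals. It equals $0$ when there is no such hole and $2t$ when there are two. With one hole it equals
\begin{equation}
t\begin{pmatrix}1&-W\\-W^\dagger&1\end{pmatrix},
\end{equation}
where the blocks label the position of the hole and $W$ reassigns and symmetrizes one index. On the multiplet of maximal spin, $W$ is the identity. If the two sites hold three atoms, $W$ has modulus $1/2$ on the spin-$1/2$ multiplet. If they hold two atoms, the singlet cannot hop.

The kernel of $Pk_bP$ within the range of $P$ is thus spanned by two kinds of states:
\begin{enumerate}
\item[(i)] those with no hole in the bond orbitals;
\item[(ii)] those with one such hole, with equal amplitude on both ends and a tensor symmetric in all atoms on $r$ and $r'$.
\end{enumerate}
All other eigenvalues are at least $t/2$. The projector onto this kernel is $1-q_b$.

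To prove Eq.~(\ref{eq:bond}), note that $D_b$ commutes with $\tilde H_b$, $q_b$, and $P$. If $D_b=0$, then $P=1$ and $\tilde H_b\ge tq_b/2$. If $D_b=1$, split a normalized state as $\phi_0+\phi_1+\phi_2$, in the ranges of $1-q_b$, $Pq_b$, and $1-P$. By Eq.~(\ref{eq:V}),
\begin{equation}
\av{\tilde H_b}\ge\tfrac t2\|\phi_1\|^2+\big(\tfrac U6-2t\big)\|\phi_2\|^2-4t\|\phi_2\| .
\end{equation}
Now $4t\|\phi_2\|\le U\|\phi_2\|^2/12+48t^2/U$, and $U/12-2t\ge t/2$ for $U\ge30t$. Hence $\tilde H_b\ge tq_b/2-48t^2D_b/U$. At $U=\infty$, $\phi_2$ is absent. Summing over bonds gives Eq.~(\ref{eq:bond}).

\section{Hole Amplitudes and Local Rules}\label{app:amp}

Let $\psi$ be a normalized state with $N_h$ holes and all $P_r=1$. A \textit{half-bond} $h=(b,r)$ is a bond together with one of its ends, and $\bar h=(b,r')$ is the other half. Define
\begin{equation}
d_h=\sqrt{2/3}\;\hat e_b\cdot(d_x(r),d_y(r)).
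\end{equation}
For a list $\omega$ of $N_h$ half-bonds, apply the corresponding operators $d_h$ to $\psi$, and call the remaining spin tensor $\Phi(\omega)$. It has one index per atom and is symmetric in the atoms of each site. It is antisymmetric in the entries of $\omega$, and it vanishes trivially if an entry is repeated or three entries lie at one site.

The sum of $d_h^\dagger d_h$ over the half-bonds at $r$ counts the holes at $r$. Hence $\psi\mapsto\Phi$ is an isometry, and $\sum_\omega\|\Phi(\omega)\|^2=1$ when the sum runs over unordered sets. Spin operators act directly on $\Phi(\omega)$.

Let $J$ be a list of $N_h-1$ half-bonds. Since $\hat e_1+\hat e_2+\hat e_3=0$, we have the exact \textit{site rule}
\begin{equation}
\sum_{h\text{ at }r}\Phi(h,J)=0 .\label{eq:site}
\end{equation}
For a bond with halves $h$ and $\bar h$, define
\begin{equation}
v_b(J)=\Phi(h,J)-\Phi(\bar h,J).
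\end{equation}
The two tensors are compared by reassigning one atom from $r'$ to $r$. By their symmetry, the norm does not depend on which atom is chosen. If one term vanishes trivially, it is dropped.

For states of kind (i), $d_h\psi=d_{\bar h}\psi=0$. For states of kind (ii), $d_h\psi$ and $d_{\bar h}\psi$ consist of the same hole state and the same tensor. So $v_b$ vanishes on the range of $1-q_b$. The linear map $\psi\mapsto v_b$ has norm at most $2\sqrt{2/3}$, which gives the \textit{bond rule}
\begin{equation}
\sum_J\|v_b(J)\|^2\le\tfrac83\av{q_b}.\label{eq:rule}
\end{equation}
In particular, if $q_b\psi=0$, a hole can be moved across $b$ without changing the tensor. Whenever $b$ carries a hole, the tensor is then symmetric in all atoms at its two ends.

We need two local inequalities. Both follow from a fact of linear algebra: if $A,B\ge0$ act on a fixed finite cluster and $A$ vanishes on the kernel of $B$, then $A\le CB$.

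Let $s_b=(1-\vec S_r\cdot\vec S_{r'})/4$ when both ends of $b$ carry a triplet, and let $s_b=0$ otherwise. Its expectation is the probability that both sites are doubly occupied and that one chosen atom from each forms a singlet. Then
\begin{equation}
D_b\le C\Big(s_b+\sum_{b'\text{ at }r\text{ or }r'}q_{b'}\Big).\label{eq:loc1}
\end{equation}
To see this, let $\psi$ lie in the kernel of the right side and consider a nonzero $\Phi(\omega)$. If one end of $b$ is empty, or if $b$ carries a hole, the spin on $r,r'$ is maximal. Otherwise each end has at most one hole, and it lies on another bond. Move these holes outward. The tensor is unchanged and both ends are now doubly occupied. Since $s_b\psi=0$, the tensor is symmetric in these four atoms, which include the original ones.

Next, take three consecutive sites $r,r',r''$ joined by bonds $b,b'$. Let $G$ project onto the states in which these sites have maximal total spin and neither bond has both ends empty. Then
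\begin{equation}
1-G\le C(D_b+D_{b'}+q_b+q_{b'}).\label{eq:loc2}
\end{equation}
On the kernel of the right side neither bond is empty, since an empty bond has $q=1$. If $r'$ is occupied, the symmetries on $b$ and $b'$ share an atom and generate the full symmetry. If $r'$ is empty, one of its two holes lies on $b$ or $b'$. Moving that hole across its bond reduces this case to the previous one.

\section{Proof of the Counting Inequalities}\label{app:count}

We first take $\psi$ as in Appendix~\ref{app:amp}. The estimate is related to path arguments for Poincar\'e inequalities~\cite{DS}.

\textit{Six classes of bonds}. Removing all bonds of one direction leaves $L$ zigzag rings, and consecutive rings were joined by $L$ bonds. Divide the removed bonds into two classes, each containing a bond between every two consecutive rings. The three directions give six classes. In each class no two bonds share a site, and removing the class leaves the lattice connected. Fix one class $\mathcal B$.

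\textit{A random subgraph}. Given $\omega$, call a bond of $\mathcal B$ \textit{tested} if neither of its end sites has a hole. Mark one of the two atoms at each end of every tested bond. For a set $\mathcal S$ of tested bonds, let $\Pi_{\mathcal S}$ project the marked pairs onto the singlet on $\mathcal S$ and onto the triplet on the other tested bonds. These projectors are orthogonal and sum to one. Therefore
\begin{equation}
p(\omega,\mathcal S)=\|\Pi_{\mathcal S}\Phi(\omega)\|^2
\end{equation}
is a probability distribution, and $\mathbb E|\mathcal S|=\sum_{b\in\mathcal B}\av{s_b}$.

Let $F$ be the graph formed by all sites and by the bonds that carry no hole and are not in $\mathcal S$. If $n_2$ bonds carry two holes, $F$ has $3N_s/2-N_h+n_2-|\mathcal S|$ bonds. In any graph, the number $\tau$ of components that are trees is at least the number of sites minus the number of bonds. Hence
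\begin{equation}
|\mathcal S|+N_h-N_*\le\tau-1+n_2 .\label{eq:euler}
\end{equation}
Equation~(\ref{eq:rule}) gives $\mathbb E\,n_2\le\frac83\av Q$.

Call a tree component \textit{proper} if it does not contain every site. Then $\tau-1$ is at most the number of proper tree components. At most $N_s/\ell$ of these have more than $\ell$ sites. It remains to bound the number $\tau_\ell$ of those with at most $\ell$ sites.

\textit{One small tree}. Let $X$ be such a component. Removing $\mathcal B$ does not disconnect the lattice, so some bond $b_0\notin\mathcal B$ leaves $X$. It is not in $F$, so it carries a hole $h_0\in\omega$. Put $J=\omega\setminus\{h_0\}$ and
\begin{equation}
\chi(h)=\|\Pi_{\mathcal S}\Phi(h,J)\| .
\end{equation}
Here the tested bonds remain those of $\omega$. A marked site has no hole in $J$, so it keeps at least one atom for every $h$, and we take that atom to be the marked one. In forming $v_b(J)$ we always reassign an unmarked atom. This is possible because a marked site that gives up an atom holds two.

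Let $\Pi^b_{\mathcal S}$ be $\Pi_{\mathcal S}$ with the factor belonging to $b$ omitted, if there is one. Define $\varepsilon_b=\|\Pi^b_{\mathcal S}v_b(J)\|$. For fixed $\omega$, $h_0$, and $b$, orthogonality gives
\begin{equation}
\sum_{\mathcal S}\varepsilon_b^2\le2\|v_b(J)\|^2 .\label{eq:orth}
\end{equation}
The function $\chi$ has four properties, where $b$ denotes the bond of $h$.

(a) If $h,h',h''$ are the half-bonds at one site, then $\chi(h)\le\chi(h')+\chi(h'')$. This follows from Eq.~(\ref{eq:site}).

(b) For every bond, $|\chi(h)-\chi(\bar h)|\le\varepsilon_b$. This follows from the definition of $v_b$.

(c) If $b$ carries a hole of $J$, then $\chi(h)\le\varepsilon_b$. Indeed, one of $\chi(h)$ and $\chi(\bar h)$ vanishes, and (b) applies.

(d) If $b\in\mathcal S$, then $\chi(h)\le\varepsilon_b$. To prove this, let $a,a'$ be the marked atoms on $r,r'$, and let $u$ be the reassigned atom. The tensor $A=\Pi^b_{\mathcal S}\Phi(h,J)$ is invariant under the transposition $(a'u)$. The tensor $A'=\Pi^b_{\mathcal S}\Phi(\bar h,J)$ is invariant under $(au)$. The singlet projector is $[1-(aa')]/2$, and $(aa')=(a'u)(au)(a'u)$. Therefore
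\begin{align}
2\chi(h)&=\|[1-(aa')]A\|=\|[1-(au)]A\|\nonumber\\
&=\|[1-(au)](A-A')\|\le2\varepsilon_b .
\end{align}

Root the tree $X$ at its endpoint of $b_0$, and let $h_1$ be the half of $b_0$ at that site. By (b), $\chi(h_0)\le\chi(h_1)+\varepsilon_{b_0}$. Apply (a) to $h_1$, which produces two half-bonds. If one of them belongs to a bond of $F$, cross that bond using (b) and repeat at the next site. Otherwise its bond carries a hole of $J$ or lies in $\mathcal S$, and (c) or (d) ends the branch.

Since $X$ is a tree, each of its sites is visited once. So $\chi(h_0)$ is bounded by a sum of at most $2\ell+1\le3\ell$ terms $\varepsilon_b$, with each bond appearing at most twice. The Cauchy--Schwarz inequality gives
\begin{equation}
p(\omega,\mathcal S)=\chi(h_0)^2\le6\ell\sum_{b\text{ touching }X}\varepsilon_b^2 .\label{eq:tree}
\end{equation}

\textit{Summation}. Sum Eq.~(\ref{eq:tree}) over $\omega$, $\mathcal S$, and $X$. For given $\omega$ and $\mathcal S$, each hole serves as $h_0$ for at most two components. Every bond in the sum lies within distance $\ell+1$ of $h_0$. We enlarge the sum to all such bonds, which removes its dependence on $X$, and then sum over $\mathcal S$ with Eq.~(\ref{eq:orth}).

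The pair $(\omega,h_0)$ is determined by $(J,h_0)$. For given $b$ and $J$ there are at most $a_\ell$ choices of $h_0$, where $a_\ell\le C\min(\ell^2,N_s)$. Using Eq.~(\ref{eq:rule}),
\begin{equation}
\mathbb E\,\tau_\ell\le24\,\ell a_\ell\sum_{b,J}\|v_b(J)\|^2\le64\,\ell a_\ell\av Q .
\end{equation}
Equation~(\ref{eq:euler}) now yields
\begin{equation}
\sum_{b\in\mathcal B}\av{s_b}+N_h-N_*\le N_s/\ell+C\ell a_\ell\av Q .
\end{equation}
For $\ell=N_s$ the term $N_s/\ell$ is absent, because there are no larger trees. Averaging over the six classes and using Eq.~(\ref{eq:loc1}) proves Eqs.~(\ref{eq:count}) and (\ref{eq:countL}) for states with all $P_r=1$. By linearity they hold for mixtures of such states.

\textit{General states}. The operators $D$, $N_h$, and $Q$ commute with every $P_r$. We may therefore assume that a definite set of sites has $P_r=0$. Trace out these sites and replace each by a two-atom triplet.

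Each replaced site held at least two atoms, so $N_h$ does not decrease. Every bond touching a replaced site had $q_b=1$. Hence $\av Q$ does not increase, and $\av D$ decreases by at most the original $\av Q$. The inequalities for the new state imply those for the original state, with a larger $C$.

\section{Spin Alignment at a Distance}\label{app:dist}

Let $r_0,\dots,r_R$ be a shortest path between two sites. We show that
\begin{equation}
D_{r_0r_R}\le CR\sum_{b\text{ on the path}}(D_b+q_b).\label{eq:path}
\end{equation}
This is trivial for $R=1$. For $R\ge2$, let $G_j$ be the projector of Eq.~(\ref{eq:loc2}) for the three sites centered on $r_j$. It suffices to prove
\begin{equation}
D_{r_0r_R}\le CR\sum_{j=1}^{R-1}(1-G_j).\label{eq:pathG}
\end{equation}
Both sides conserve the occupation and the value of $P_r$ at each site, so we fix these. If a site of the path has $P_r=0$, or a bond of the path is empty, then some $G_j$ vanishes and the claim holds. If $r_0$ or $r_R$ is empty, the left side vanishes.

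In the remaining case, choose an atom $a_j$ on $r_j$ or $r_{j+1}$ for each $j=0,\dots,R-1$, with $a_0$ on $r_0$ and $a_{R-1}$ on $r_R$. The transposition $(a_0a_{R-1})$ is a product of transpositions $(a_{j-1}a_j)$, each used at most twice. The latter acts as the identity on the range of $G_j$. For any spin tensor $\Phi$,
\begin{equation}
\|[1-(a_0a_{R-1})]\Phi\|\le4\sum_j\|(1-G_j)\Phi\| .
\end{equation}
The left side vanishes only when the two end sites have maximal spin. Its square therefore bounds $c\|D_{r_0r_R}\Phi\|^2$, by finite dimensionality. The Cauchy--Schwarz inequality gives Eq.~(\ref{eq:pathG}).

If $D\psi=Q\psi=0$, then Eq.~(\ref{eq:path}) shows that $D_{rr'}\psi=0$ for all pairs of sites. The spin tensor is symmetric in all atoms, so the total spin is $N/2$. This completes the proof of Theorem~1.

\section{Trial States}\label{app:trial}

Let $\hat\epsilon$ be the one-particle hopping matrix, and let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $3t/2-\hat\epsilon$. The first $N_*$ of them vanish. The next band starts as $3tk^2/8$, with the bond length set to one. Counting momenta gives $\lambda_{N_*+j}\le Ctj/N_s$. Since $\hat\epsilon$ is traceless, the lowest polarized state has
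\begin{equation}
\tilde E_{\rm FM}=\sum_{j\le N_h}\lambda_j\le Ct\,\frac{(N_h-N_*)^2}{N_s},\label{eq:EFM}
\end{equation}
and $\tilde E_{\rm FM}=0$ for $N_h\le N_*$.

\textit{One reversed site}. Fix a site $r$. Place $N-2$ up spins in the lowest orbitals of $\hat\epsilon$ restricted to the other sites. The restricted matrix is traceless, and $N_h$ of its orbitals remain empty. By eigenvalue interlacing, this part contributes at most $\tilde E_{\rm FM}+\lambda_{N_h+1}+\lambda_{N_h+2}$ to $\tilde H$.

Place two down spins in the orthonormal orbitals
\begin{equation}
\cos\theta\,|r,\mu\rangle-\sin\theta\,\frac{\hat\epsilon\,|r,\mu\rangle}{\sqrt{3/2}\,t},\qquad\mu=x,y .
\end{equation}
There is no interaction on $r$, which holds no up spin. By Eq.~(\ref{eq:V}), the down spins add at most $2U\sin^2\theta-2\sqrt6\,t\sin\theta\cos\theta$. Minimizing over $\theta$ gives
\begin{equation}
\av{\tilde H}-\tilde E_{\rm FM}\le\lambda_{N_h+1}+\lambda_{N_h+2}-\big(\sqrt{U^2+6t^2}-U\big).
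\end{equation}
For $N_h\le N_*-2$ the right side is negative at every finite $U$. For $N_h=N_*$ it is negative when $U\le cN_st$ and $L$ is large. For $N_h\le N_*-2$ and $U=\infty$, the choice $\theta=0$ gives a zero-energy state that does not have maximal spin. These are the claims made after Theorem~1.

\textit{N\'eel state}. Let $\alpha=\pm1$ on the two sublattices. For spin $\sigma=\pm1$, fill the negative-energy orbitals of $\hat\epsilon-\sigma\alpha U/2$. This state has $n=2$.

We use $\hat\epsilon\alpha=-\alpha\hat\epsilon$, $\|\hat\epsilon\|=3t/2$, and $\Tr\hat\epsilon^2=3t^2N_s$. With $\Omega=(\hat\epsilon^2+U^2/4)^{1/2}$, the kinetic energy is
\begin{equation}
-\Tr(\hat\epsilon^2\Omega^{-1})\le-6t^2N_s/\sqrt{U^2+9t^2}.
\end{equation}
The mean number of atoms with $\sigma\alpha=-1$ is $\frac12\Tr(1-U\Omega^{-1}/2)\le3t^2N_s/U^2$. By Eq.~(\ref{eq:V}),
\begin{equation}
e(2)\le-g,\qquad g=\frac{6t^2}{\sqrt{U^2+9t^2}}-\frac{3t^2}{U}.\label{eq:neel}
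\end{equation}
Here $g=(3t^2/U)[1+O(t^2/U^2)]$, and $g\ge2.5\,t^2/U$ for $U\ge30t$.

\textit{Mixtures}. Put $\kappa(n)=e(n)+\frac{3t}{2}(2-n)$. This function is convex, since regions of different density can be joined at an energy cost proportional to their boundary. We have $\kappa(3/2)\le0$ and $\kappa(2)\le-g$. Hence
\begin{equation}
\kappa(3/2+m)\le-2mg\le-5m\,t^2/U\label{eq:upper}
\end{equation}
for $0\le m\le1/2$.

For $\delta=3/2-n>0$, the band edge $3tk^2/8$ and the area $3\sqrt3/4$ per site give the polarized value $\kappa_{\rm FM}=(\pi/\sqrt3)\,t\delta^2[1+O(\delta)]$. The tangent to this curve from the point $(n,\kappa)=(2,-g)$ touches it at $\delta=(3\sqrt3/\pi)(t/U)[1+O(t/U)]$. For larger fillings, up to $n=2$, the tangent is an upper bound on $\kappa$ and lies strictly below $\kappa_{\rm FM}$. This proves Eq.~(\ref{eq:end}).

\section{Bounds in the Thermodynamic Limit}\label{app:limit}

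\textit{Proof of Theorem 2}. The entropy is at most $N_s\ln16$, and the free energy is at most the ground-state energy. With Eq.~(\ref{eq:EFM}), this gives
\begin{equation}
\av{\tilde H}\le\tilde E_{\rm FM}+TN_s\ln16\le Ct\eta^4N_s .
\end{equation}
Since $t/U\le\eta^3$, Eq.~(\ref{eq:bond}) implies
\begin{equation}
\av Q\le C\big(\eta^4N_s+\eta^3\av D\big).
\end{equation}
Inserting this into Eq.~(\ref{eq:count}), we obtain
\begin{equation}
\av D\le C\big[(\eta^2+\ell^{-1}+\ell^3\eta^4)N_s+\ell^3\eta^3\av D\big].
\end{equation}
Choose $\ell=\lfloor c/\eta\rfloor$, with $c$ so small that the last term contributes at most $\av D/2$. We may assume $\eta\le c$, since otherwise Eq.~(\ref{eq:corr}) is trivial. It follows that $\av D\le C\eta N_s$ and $\av Q\le C\eta^4N_s$. Averaging Eq.~(\ref{eq:path}) over translations gives Eq.~(\ref{eq:corr}).

\textit{Proof of Theorem 3}. Equation~(\ref{eq:upper}) is the left inequality in Eq.~(\ref{eq:energy}). Combined with $\tilde H\ge-48t^2D/U$, it gives $d\ge5m/48\ge m/10$.

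For the other two inequalities, put $w=m+(t/U)^{1/3}$ and take $\ell=\lfloor c(U/t)^{1/3}\rfloor$. Since $N_*-N_h=mN_s+o(N_s)$, Eq.~(\ref{eq:count}) gives
\begin{equation}
\av D\le CwN_s+C\ell^3\av Q+o(N_s).\label{eq:Dw}
\end{equation}
For small enough $c$, Eq.~(\ref{eq:bond}) then yields
\begin{equation}
\av{\tilde H}\ge\frac t4\av Q-C\frac{t^2}{U}wN_s-o(N_s).
\end{equation}
This proves the right inequality in Eq.~(\ref{eq:energy}). A ground state has $\av{\tilde H}\le o(N_s)$, so $\av Q\le C(t/U)wN_s+o(N_s)$. Substituting into Eq.~(\ref{eq:Dw}) gives $d\le Cw$.

Finally, $D\le3N_s/2$ and Eqs.~(\ref{eq:bond}) and (\ref{eq:upper}) imply $-72t^2/U\le\kappa\le0$ on $[3/2,2]$. The one-sided derivatives of a convex function are bounded by its variation divided by the distance to the nearer endpoint. Since $\mu=3t/2+\kappa'(n)$, this is Eq.~(\ref{eq:mu}).

\end{document}
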